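# Dirac operators generated by L-functions and their singularities at the primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the chain of reproducing kernel Hilbert spaces defined by Weil's quadratic form of any $L$-function in the Selberg class is governed by a Dirac system with a locally integrable potential. The potential is obtained from a unimodular function without assuming the Grand Riemann Hypothesis (GRH), and it blows up at a finite point exactly when GRH fails. Under GRH, the eigenvalues of the Dirac operator are the ordinates of the zeros. We compute the singularities of the potential as sums over shortest paths of prime powers. For the Riemann zeta-function, the Hamiltonian is continuous and positive definite wherever it is defined, but it is nowhere Hölder continuous beyond $\frac12\log 6$.

## 1. Introduction

An entire function $E$ of the Hermite–Biehler class determines a canonical system, whose coefficient is called the structure Hamiltonian of the de Branges space $\mathcal H(E)$. The main arithmetic example is
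$$E_\xi(z)=\xi(\tfrac12-iz)+\xi'(\tfrac12-iz).$$
Lagarias [9] showed that $E_\xi$ belongs to that class exactly when the Riemann hypothesis (RH) holds. He expected its Hamiltonian to be positive definite and proposed constructing it from arithmetic data. The result would be an operator of the kind sought by Hilbert and Pólya.

With this example as motivation, Suzuki [12] constructed Hamiltonians, not necessarily diagonal, from unimodular functions satisfying eight conditions. For $L$-functions, he verified those conditions for powers of shifted quotients of $\xi$-functions, but not for $E_\xi$. Recently he reached $E_\xi$ by using Weil's quadratic form [13, 14]. The Hamiltonian is diagonal with entries $\gamma^{\pm1}$, where $\gamma$ is the almost everywhere defined derivative of a reproducing kernel. This leaves the questions of what kind of function $\gamma$ is, how the primes enter it, and what happens for $L$-functions that are not self-dual.

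The first purpose of this paper is to construct, for every $L$-function in the Selberg class, a potential $q$ such that the Hilbert–Pólya operator is the Dirac operator
$$\mathcal D=\begin{bmatrix} i\,d/da&-iq(a)\\ i\overline{q(a)}&-i\,d/da\end{bmatrix}\qquad\text{in }L^2((0,\infty);\mathbb C^2).\tag{1.1}$$
The restriction of $q$ to $(0,b)$ involves only the prime powers below $e^{2b}$, and GRH is equivalent to the absence of blow-up.

The second purpose is to determine the singularities of $q$. If $d$ is the degree of $L$ and $\Lambda_L$ is its von Mangoldt function, we prove that
$$\int_{|a-\frac12\log n|<\epsilon}q(a)\,da=\frac{\Lambda_L(n)/\sqrt n+o(1)}{d\log(1/\epsilon)}\qquad(\epsilon\to0).\tag{1.2}$$
Thus each Euler factor can be read off locally from the operator. Weaker singularities occur at half the logarithms of certain rational numbers, and we compute their leading terms too. For $\zeta$ they are dense beyond $\frac12\log6$, so the potential belongs to no $L^p$ with $p>1$ on any interval there.

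We outline the method. On a bounded interval, Weil's form is represented by a positive weight $w=|g|^2$ of logarithmic growth. We apply the construction of [12] to the unimodular function $g/\bar g$ instead of $E_\xi^\sharp/E_\xi$. The Fourier transform of $1/\log|x|$ is barely integrable near the origin. This turns the point masses at the primes into integrable singularities, and it makes $1/\log(1/\epsilon)$ a small parameter at scale $\epsilon$.

We do not prove GRH. We also do not settle the questions in [14] on the monotonicity and growth of $\gamma$ for $\zeta$. A footnote in [13] records that a proof of RH was announced in November 2026; nothing below depends on it.

Section 2 states the results, and Section 3 gives examples. Section 4 treats unimodular functions, Section 5 constructs the Dirac operator, and Section 6 determines its singularities.

## 2. Results

We write $\hat f(z)=(\mathsf Ff)(z)=\int f(x)e^{izx}dx$, $F^\sharp(z)=\overline{F(\bar z)}$, $H^p=H^p(\mathbb C_+)$, and $\ell(x)=\log(e+|x|)$. The *spectrum* of $F$ is the support of $\mathsf F^{-1}F$.

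### 2.1. Dirac systems generated by unimodular functions

Let $u$ be a measurable unimodular function on $\mathbb R$. Following [12], define the antilinear isometry $\mathsf K$ of $L^2(\mathbb R)$ by $\mathsf F\mathsf Kf=u\,\overline{\mathsf Ff}$. Let $\mathsf K[t]$ be its compression to $L^2(-\infty,t)$, and put
$$\mathcal V_t(u)=L^2(t,\infty)\cap\mathsf KL^2(t,\infty).$$
We give $\mathsf F\mathcal V_t(u)$ the squared norm $\frac1{2\pi}\int|G|^2$. For $h=\mathsf F^{-1}\bar u$ and $a_0\in\mathbb R$, consider the following conditions:

- **(H1)** the restriction of $h$ to $(2a_0,\infty)$ is an integrable function;
- **(H2)** $\|\mathsf K[-a]\|_{\rm op}<1$ for every $a>a_0$.

For $a>a_0$ and $x>0$, put $h_a(x)=h(2a+x)$ and
$$(\Gamma_af)(x)=\int_0^\infty h(2a+x+y)\overline{f(y)}\,dy .$$
We use the integral equations
$$\alpha_a+\Gamma_a\beta_a=0,\qquad \beta_a+\Gamma_a\alpha_a=-h_a\tag{2.1}$$
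on $(0,\infty)$ to define
$$q(a)=2h(2a)+2\int_0^\infty h(2a+y)\overline{\alpha_a(y)}\,dy.\tag{2.2}$$
For real $z$, we set
$$X_a=1+\hat\alpha_a,\quad Y_a=\hat\beta_a,\quad \tilde E_a=e^{-iaz}\overline{X_a}+ue^{iaz}Y_a,\quad \tilde E_a^*=u\overline{\tilde E_a}.$$

**Theorem 2.1.** *Suppose that (H1) and (H2) hold, and let $a>a_0$.*

1. *The equations (2.1) have a unique solution in $L^1(0,\infty)$. The integral (2.2) converges for almost all $a$, and $q\in L^1_{\rm loc}(a_0,\infty)$.*
2. *The functions $e^{iaz}\tilde E_a$ and $e^{iaz}\tilde E_a^*$ belong to $H^\infty$. At $z=iy$ they tend to $1$ and $0$, respectively, as $y\to\infty$, locally uniformly in $a$.*
3. *For $z\in\mathbb C_+$, the vector $\varphi={}^t(\tilde E_a(z),\tilde E_a^*(z))$ is locally absolutely continuous in $a$, and*
$$\frac{\partial\varphi}{\partial a}=\begin{bmatrix}-iz&q(a)\\ \overline{q(a)}&iz\end{bmatrix}\varphi.\tag{2.3}$$
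4. *The reproducing kernel of $\mathsf F\mathcal V_{-a}(u)$ is*
$$j_a(\eta,z)=\frac{\overline{\tilde E_a(\eta)}\tilde E_a(z)-\overline{\tilde E_a^*(\eta)}\tilde E_a^*(z)}{i(\bar\eta-z)}.$$

### 2.2. The Dirac operator of an L-function

Let $L\ne1$ belong to the Selberg class [10]. Let $G_L(s)=Q^s\prod_j\Gamma(\lambda_js+\mu_j)$ be its gamma factor, $d=2\sum\lambda_j>0$ its degree, and $m\ge0$ the order of its pole at $s=1$. Write
$$-\frac{L'}{L}(s)=\sum_n\frac{\Lambda_L(n)}{n^s},\qquad c_n=\frac{\Lambda_L(n)}{\sqrt n}.$$
Let $\mathcal Z$ be the set of $\tau\in\mathbb C$ such that $\frac12-i\tau$ is a zero of $s^m(s-1)^mG_L(s)L(s)$, and let $m_\tau$ be its multiplicity. GRH for $L$ says that $\mathcal Z\subset\mathbb R$. Weil's quadratic form is
$$\mathcal Q(f)=\sum_{\tau\in\mathcal Z}m_\tau\hat f(\tau)\overline{\hat f(\bar\tau)},\qquad f\in C_c^\infty(\mathbb R).$$

By the explicit formula (see [8, §5.5]), for $f\in C_c^\infty(-b,b)$ we have $\mathcal Q(f)=\frac1{2\pi}\int|\hat f|^2\sigma_b\,dx$, where
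$$\sigma_b(x)=2\Re\frac{G_L'}{G_L}(\tfrac12-ix)-2\Re\sum_{n\le e^{2b}}c_ne^{ix\log n}+p_b(x).\tag{2.4}$$
Here $p_b$ is the Fourier transform of a real even function in $C_c^\infty(\mathbb R)$ that equals $2m\cosh(t/2)$ on $[-2b,2b]$. This formula extends $\mathcal Q$ to
$$D_b=\Big\{f\in L^2(\mathbb R):\ \operatorname{supp}f\subset[-b,b],\ \int|\hat f|^2\ell\,dx<\infty\Big\}.$$
Put $a_*=\sup\{b:\mathcal Q\ge0\text{ on }C_c^\infty(-b,b)\}$.

**Theorem 2.2.** *We have $a_*>0$. For $0<a<a_*$, the space $\mathcal B_a=\mathsf FD_a$ with squared norm $\mathcal Q$ is a reproducing kernel Hilbert space of entire functions. Denote its kernel by $J_a(\eta,z)$.*

1. *The limit*
$$E_a(z)=\lim_{y\to\infty}y\sqrt{d\log y}\;e^{-ay}J_a(iy,z)\tag{2.5}$$
*exists and is entire. There is a unique $q\in L^1_{\rm loc}(0,a_*)$ such that $\varphi(a,z)={}^t(E_a(z),E_a^\sharp(z))$ solves (2.3) for all $z\in\mathbb C$.*
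2. *We have*
$$J_a(\eta,z)=\frac{\overline{E_a(\eta)}E_a(z)-\overline{E_a^\sharp(\eta)}E_a^\sharp(z)}{i(\bar\eta-z)}=\int_0^a\varphi(s,\eta)^*\varphi(s,z)\,ds.\tag{2.6}$$
3. *For intervals $I$ of length less than $1/2$ in a fixed compact subset of $(0,a_*)$,*
$$\int_I|q|\,da\ll\frac1{\log(1/|I|)}.\tag{2.7}$$
4. *For each $b<a_*$, the potential on $(0,b)$ is given by (2.2) with $u=g/\bar g$, where $g$ is an outer function such that $\mathcal Q(f)=\frac1{2\pi}\int|g\hat f|^2$ on $D_b$. It depends only on $G_L$, $m$, and the $\Lambda_L(n)$ with $n<e^{2b}$.*

In the variables $A=(E+E^\sharp)/2$ and $B=i(E-E^\sharp)/2$, the system (2.3) is real. If $U(a)\in{\rm SL}_2(\mathbb R)$ is a fundamental matrix at $z=0$, the usual change of variables gives a canonical system with Hamiltonian $H={}^tUU$. This Hamiltonian is locally absolutely continuous and positive definite at every point, and $\det H=1$.

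**Theorem 2.3.** *GRH holds for $L$ if and only if $a_*=\infty$.*

1. *If GRH fails, then $\int_{a_*/2}^{a_*}|q|\,da=\infty$.*
2. *If GRH holds, the operator (1.1) with the boundary condition*
$$\lim_{a\to0}\big(\psi_1(a)\overline{E_a(0)}-\psi_2(a)E_a(0)\big)=0$$
*is self-adjoint, and its spectrum is $\mathcal Z$. The functions $\sqrt{m_\tau}\,\varphi(\cdot,\tau)$, $\tau\in\mathcal Z$, form an orthonormal basis of eigenfunctions.*

### 2.3. Singularities of the potential

A *word* of length $k$ is a sequence $\mathbf r=(r_0,\dots,r_k)$ with $r_0=1$, in which each ratio $r_j/r_{j-1}$ equals $n$ or $1/n$ for an integer $n\geq 2$ with $c_n\ne0$. Its weight $c(\mathbf r)$ is the product of a factor $c_n$ for each ratio $n$ and a factor $\overline{c_n}$ for each ratio $1/n$. A word is a *path to $r$* if $r_k=r$ and all $r_j$ lie in $[1,r]$.

**Theorem 2.4.** *Let $r>1$ satisfy $a_r:=\frac12\log r<a_*$. Let $k\ge1$, and suppose that there is no path to $r$ of length less than $k$. Then*
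$$\lim_{\epsilon\to0}\Big(d\log\frac1\epsilon\Big)^k\int_{a_r-\epsilon}^{a_r+\epsilon}q(a)\,da=C_k(r):=\sum_{\mathbf r}c(\mathbf r),\tag{2.8}$$
*where the sum is over the paths to $r$ of length $k$. If $\Lambda_L\ge0$, then $q$ is locally the sum of a nonnegative function and a square integrable function.*

The case $k=1$ gives (1.2). For $L=\zeta$, let $\gamma(a)=\partial_aJ_a(0,0)$. This is the coefficient in [13, 14], which under RH gives the structure Hamiltonian of $E_\xi$ [14, Main Theorem I].

**Corollary 2.5.** *Let $L=\zeta$. On $(0,a_*)$, the function $\gamma(a)=2E_a(0)^2$ is strictly positive and locally absolutely continuous, and $\gamma'=2q\gamma$. For every integer $2\le n<e^{2a_*}$,*
$$\log\frac{\gamma(\frac12\log n+\epsilon)}{\gamma(\frac12\log n-\epsilon)}=\frac{2\Lambda(n)/\sqrt n+o(1)}{\log(1/\epsilon)}\qquad(\epsilon\to0).$$
*On no open subinterval of $(\frac12\log6,a_*)$ is $\gamma$ Hölder continuous, or $q$ in $L^p$ for some $p>1$.*

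### 2.4. Comparison with previous work

Theorem 2.1 is a version of the classical Marchenko method; see [5, 6] for related theories. We prove it because only one side of the kernel is integrable here, and because we need a stability statement. Bessonov [1] constructed Hamiltonians of determinant one for weights bounded above and below. Burnol [3] obtained Dirac systems from the gamma factor alone.

The local Weil form was studied by Yoshida [17] and by Connes and Consani [4]. For $\zeta$, the spaces $\mathcal B_a$ and their canonical system are due to Suzuki [13]. Theorem 2.3 (1) is an analogue of his criterion [13, Theorem 1.3]. The new results are the existence of the Dirac potential, for the whole Selberg class, and the description of its singularities.

Sierra [11] proposed a Dirac model of the zeros with point scatterers at arithmetic positions. Wu and Sprung [16] found numerically that a Schrödinger potential fitted to the zeros looks fractal. Their operators differ from ours, but Theorem 2.4 proves precise forms of both features for (1.1).

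## 3. Examples

All points below are assumed to lie in $(0,a_*)$, which is automatic under GRH.

**The Riemann zeta-function.** The shortest paths to $6$ are $(1,2,6)$ and $(1,3,6)$. Hence $q$ is singular at $\frac12\log6$ although $\Lambda(6)=0$, and
$$C_2(6)=\frac{2\log2\,\log3}{\sqrt6}.$$
The only shortest path to $9/2$ is $(1,3,3/2,9/2)$, so
$$C_3(9/2)=\frac{(\log3)^2\log2}{3\sqrt2}.$$
The shorter word $(1,9,9/2)$ does not contribute, because it leaves $[1,9/2]$.

**Dirichlet L-functions.** For a primitive character $\chi$ we have $C_1(p)=\chi(p)\log p/\sqrt p$. So the phase of the singularity at $\frac12\log p$ is the value $\chi(p)$. If $\chi$ is real, then $q$ is real and $\gamma'=2q\gamma$, as for $\zeta$. In that case $\gamma$ decreases across $\frac12\log p$ whenever $\chi(p)=-1$. Under GRH, the analogue of the monotonicity question in [14] therefore has a negative answer for every nontrivial real primitive character.

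## 4. Proof of Theorem 2.1

In this section we replace $h$ by its restriction to $(2a_0,\infty)$, extended by zero. The parameter $a$ ranges over a compact subinterval of $(a_0,\infty)$ and is often omitted.

### 4.1. Proof of (1)

The operator $\Gamma_a$ has norm at most $\|h\|_1$ on each $L^p(0,\infty)$. It depends continuously on $a$ and $h$, and it is compact on $L^1$ and $L^2$, by approximation with smooth kernels. The substitution $f(x)\mapsto\overline{f(-a-x)}$ carries $\mathsf K[-a]$ to $\Gamma_a$. Thus $\|\Gamma_a\|<1$ on $L^2$.

Write $h=h^0+h^1$ with $h^0\in C_c^\infty$ and $\|h^1\|_1<1/2$, and correspondingly $\Gamma=\Gamma^0+\Gamma^1$. Both $\Gamma^0$ and
$$\Gamma^2-(\Gamma^1)^2=\Gamma^0\Gamma+\Gamma^1\Gamma^0$$
map $L^1$ into $L^1\cap L^\infty$. If $f\in L^1$ and $\Gamma^2f=f$, then $(1-(\Gamma^1)^2)f$ is bounded. The Neumann series shows that $f$ is bounded. So $f\in L^2$, and hence $f=0$.

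By the Fredholm alternative, $1-\Gamma^2$ is invertible on $L^1$. The unique solution of (2.1) is therefore
$$\alpha=(1-\Gamma^2)^{-1}\Gamma h_a,\qquad\beta=-h_a-\Gamma\alpha,$$
and it is continuous in $a$ with values in $L^1$.

Put $\alpha^1=\sum_{n\ge1}(\Gamma^1)^{2n-1}h_a^1$. Then
$$(1-(\Gamma^1)^2)(\alpha-\alpha^1)=\Gamma^0h_a+\Gamma^1h_a^0+(\Gamma^0\Gamma+\Gamma^1\Gamma^0)\alpha,$$
so $\alpha-\alpha^1$ is bounded. Substitution in (2.2) gives
$$q(a)=2h(2a)+2\sum_{n\ge1}T_n(a)+R(a),\tag{4.1}$$
where
$$R(a)=2\int_0^\infty\Big(h_a^0\,\overline\alpha+h_a^1\,\overline{(\alpha-\alpha^1)}\Big)dy,$$
$$T_n(a)=\int_{(0,\infty)^{2n}}h^1(2a+y_1)\overline{h^1(2a+y_1+y_2)}\,h^1(2a+y_2+y_3)\cdots h^1(2a+y_{2n})\,dy .$$
The function $R$ is bounded. For fixed $h^0$, it depends continuously on $h^1\in L^1$ in the uniform norm.

The alternating sum of the $2n+1$ arguments in $T_n$ is $2a$. Hence $|T_n(a)|$ is at most the value at $2a$ of a convolution of $2n+1$ functions, alternately $|h^1(x)|$ and $|h^1(-x)|$. This proves (1). It also gives the following estimates.

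**Proposition 4.1.** *On compact subintervals of $(a_0,\infty)$:*

1. *$\int_I|q|\ll|I|+\sup_{|I'|=2|I|}\int_{I'}|h|$.*
2. *The potential $q\in L^1$ depends continuously on $h^1\in L^1$, for fixed $h^0$.*
3. *If two kernels satisfying the hypotheses differ by a function in $L^2$, then so do their potentials.*

*Proof.* The convolution bound gives (1). For two small kernels $h^1$ and $\tilde h^1$, telescoping and Young's inequality give
$$\|T_n-\tilde T_n\|_p\le(2n+1)4^{-n}\|h^1-\tilde h^1\|_p .$$
Use this in (4.1) with $p=1$ and $p=2$. ∎

### 4.2. Proof of (2)

Write $u=u_1+u_2$ with $u_1=\overline{\hat h}$. Then $u_2$ is bounded and has spectrum in $[-2a_0,\infty)$, so $e^{2ia_0z}u_2\in H^\infty$. We have
$$e^{iaz}\tilde E_a=1+\big[\overline{\hat\alpha}+u_1e^{2iaz}Y\big]+u_2e^{2iaz}Y,$$
$$e^{iaz}\tilde E_a^*=\big[\overline Y+u_1e^{2iaz}X\big]+u_2e^{2iaz}X .$$
Each bracket is the Fourier transform of an integrable function depending continuously on $a$. The equations (2.1) say exactly that these two functions vanish on $(-\infty,0)$. The last terms belong to $e^{2i(a-a_0)z}H^\infty$. This proves (2).

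### 4.3. Proof of (3)

First let $h$ be any function in $C_c^\infty$ for which $1-\Gamma_a^2$ is invertible. Then $\alpha$ and $\beta$ are smooth, they have compact support in $x$, and $q=-2\beta(0)$. With a dot for $\partial_a$ and a prime for $\partial_x$,
$$\dot\Gamma f=2(\Gamma f)',\qquad \Gamma(f')=-(\Gamma f)'-\overline{f(0)}\,h_a .$$
Differentiating (2.1) gives $\dot\alpha+\Gamma\dot\beta=-2(\Gamma\beta)'$ and $\dot\beta+\Gamma\dot\alpha=2\beta'$.

Put $f_1=\dot\alpha-\bar q\beta$ and $f_2=\dot\beta-2\beta'-q\alpha$. Then
$$f_1+\Gamma f_2=-\bar q(\beta+\Gamma\alpha+h_a)=0,\qquad f_2+\Gamma f_1=-q(\alpha+\Gamma\beta)=0.$$
Hence $f_1=f_2=0$. Taking Fourier transforms, we obtain
$$\dot X=\bar qY,\qquad\dot Y=-2izY+qX.\tag{4.2}$$

For general $h$, approximate $h^1$ in $L^1$ by functions in $C_c^\infty$. Invertibility persists, $X$ and $Y$ converge uniformly, and the potentials converge in $L^1$ by Proposition 4.1. So (4.2) holds in integrated form.

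For real $z$, (4.2) and the definition of $\tilde E_a$ give (2.3). The integrated identity extends to $\mathbb C_+$ by (2) and uniqueness of boundary values.

### 4.4. Proof of (4)

The function $e^{iaz}(\tilde EX-\tilde E^*Y)$ belongs to $H^\infty$ and equals $|X|^2-|Y|^2$ on $\mathbb R$. It is therefore constant, and the Riemann–Lebesgue lemma shows that the constant is $1$.

A function $G$ belongs to $\mathsf F\mathcal V_{-a}(u)$ exactly when $e^{iaz}G$ and $e^{iaz}u\bar G$ belong to $H^2$. This holds for $G=j_a(\eta,\cdot)$, because
$$u\,\overline{j_a(\eta,x)}=\frac{\tilde E(\eta)\tilde E^*(x)-\tilde E^*(\eta)\tilde E(x)}{i(x-\eta)}$$
and the numerator vanishes at $x=\eta$.

For any $G\in\mathsf F\mathcal V_{-a}(u)$, modulo $\overline{H^2}$ we have
$$G\overline{\tilde E}\equiv e^{iaz}GX,\qquad G\overline{\tilde E^*}\equiv e^{iaz}GY .$$
Cauchy's formula now gives
$$\frac1{2\pi}\int G(x)\overline{j_a(\eta,x)}\,dx=e^{ia\eta}G(\eta)\big(\tilde EX-\tilde E^*Y\big)(\eta)=G(\eta).\qquad∎$$

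## 5. Proof of results in Section 2.2

### 5.1. An ideal of integrable functions

Let $\mathscr I$ be the set of $f\in L^1(\mathbb R)$ such that
$$\|f(\cdot+\epsilon)-f\|_1\ll\frac1{\log(1/\epsilon)}\qquad(0<\epsilon<1/2).$$
It is stable under convolution with finite measures. Its Fourier image $\hat{\mathscr I}$ is stable under complex conjugation.

**Lemma 5.1.**

1. *If $f\in\mathscr I$, then $\int_I|f|\ll1/\log(1/|I|)$ for $|I|<1/2$, and $\mathbf 1_{(0,\infty)}f\in\mathscr I$.*
2. *If $\rho\in C^2(\mathbb R)$ is even, $\rho$ and $\rho'$ vanish at infinity, and $\rho''\ll(1+|x|)^{-2}\ell^{-2}$, then $\rho\in\hat{\mathscr I}$.*
3. *If $M\in C^2(\mathbb R)$ and $M^{(j)}\ll(1+|x|)^{-j}\ell^{-1}$ for $j=0,1,2$, then $M\hat{\mathscr I}\subset\hat{\mathscr I}$.*

*Proof.* (1) The moving average of $f$ over intervals of length $|I|^{1/2}$ is bounded by $|I|^{-1/2}\|f\|_1$. It differs from $f$ by $O(1/\log(1/|I|))$ in $L^1$. This proves the first assertion. Cutting $f$ at the origin adds at most $\int_{-\epsilon}^\epsilon|f|$ to its modulus of continuity, which proves the second.

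(2) We use Pólya's representation
$$\rho(x)=\int_0^\infty(1-|x|/R)_+\,R\rho''(R)\,dR .$$
The Fejér kernel with parameter $R$ has norm $1$ and $L^1$-modulus $O(\min(1,R\epsilon))$. Integration against $R|\rho''(R)|$ gives $O(1/\log(1/\epsilon))$.

(3) Take a smooth dyadic partition of unity $\{\chi_j\}_{j\ge0}$, and slightly wider cutoffs $\tilde\chi_j$ with $\tilde\chi_j\chi_j=\chi_j$. Two integrations by parts give $\|\mathsf F^{-1}(M\chi_j)\|_1\ll(j+1)^{-1}$.

For $j\ge1$, the kernel $\mathsf F^{-1}\tilde\chi_j$ has mean zero and scale $2^{-j}$. So $\|\mathsf F^{-1}(\tilde\chi_j\hat f)\|_1\ll(j+1)^{-1}$ for $f\in\mathscr I$. By Bernstein's inequality, $\mathsf F^{-1}(M\chi_j\hat f)$ has norm $O((j+1)^{-2})$ and modulus $O((j+1)^{-2}\min(1,2^j\epsilon))$. Summing over $j$ proves the claim. ∎

### 5.2. Logarithmic weights

We call $w$ a *logarithmic weight* if $w>0$ on $\mathbb R$ and
$$w(x)=d\log|e-ix|+\hat\nu(x)$$
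for a finite complex measure $\nu$. Then $w\asymp\ell$. Let $\mathcal B_a(w)$ be $\mathsf FD_a$ with squared norm $\frac1{2\pi}\int|F|^2w$.

**Proposition 5.2.** *For a logarithmic weight, assertions (1)–(3) of Theorem 2.2 hold for the chain $\mathcal B_a(w)$ on $(0,\infty)$. The potential is (2.2) for $u=g/\bar g$, where $g$ is outer and $|g|^2=w$. Locally uniformly in $a$,*
$$E_a(iy)\sim\frac{e^{ay}}{\sqrt{d\log y}},\qquad \frac{E_a^\sharp(iy)}{E_a(iy)}\to0\qquad(y\to\infty).\tag{5.1}$$
*If two logarithmic weights differ by a function in $L^2(\mathbb R)$, their potentials differ by a function in $L^2_{\rm loc}(0,\infty)$.*

*Proof.* **Factorization.** Put $\mathcal L(z)=\log(e-iz)$ and $\theta=\arg\mathcal L$. On $\mathbb R$ we have $\theta^{(j)}\ll(1+|x|)^{-j}\ell^{-1}$ for $j\le2$. By Lemma 5.1 (2), both $1/|\mathcal L|$ and $\cos\theta-1$ belong to $\hat{\mathscr I}$. Hence
$$\rho:=\frac{w}{d|\mathcal L|}-1=\cos\theta-1+\frac{\hat\nu}{d|\mathcal L|}\in\hat{\mathscr I}.$$
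The closure of the range of $\rho$ is a compact subset of $(-1,\infty)$. By the Wiener–Lévy theorem, $\log(1+\rho)/\rho\in\mathbb C+\mathsf FL^1$, so $\log(1+\rho)\in\hat{\mathscr I}$.

By Lemma 5.1 (1), $\log(1+\rho)=\psi+\bar\psi$, where $\psi\in\hat{\mathscr I}$ has spectrum in $[0,\infty)$. Define
$$g=(d\mathcal L)^{1/2}e^\psi .$$
Then $g$ is outer, $|g|^2=w$, and $g(iy)\sim\sqrt{d\log y}$. Both $1/g$ and $g/(z+i)$ belong to $H^\infty$.

**Condition (H1).** We have
$$\bar u=e^{-i\theta}+e^{-i\theta}\big(e^{\bar\psi-\psi}-1\big).$$
The factor $e^{\bar\psi-\psi}-1$ belongs to $\hat{\mathscr I}$. By Lemma 5.1 (3) with $M=e^{-i\theta}-1$, so does the whole second term. The first term has an integrable second derivative. Its inverse transform is therefore, away from the origin, a continuous function of size $O(t^{-2})$. Thus (H1) holds for every $a_0>0$.

**Condition (H2).** Let $a>0$. The operator $\mathsf K[-a]$ is compact. If its norm were $1$, there would be a nonzero $f$ such that both $f$ and $\mathsf Kf$ are supported in $(-\infty,-a]$.

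Put $G=\overline{\hat f}$. Then $G\in e^{iaz}H^2$ and $uG\in e^{-iaz}\overline{H^2}$. In the identity $gG=\bar g\cdot uG$, the left side has spectrum in $[a,\infty)$ and the right side has spectrum in $(-\infty,-a]$. So $G=0$, a contradiction.

**The chain.** Since $g$ is outer and $1/g$ is bounded, the Paley–Wiener theorem gives
$$g\,\mathcal B_a(w)=\mathsf F\mathcal V_{-a}(u)$$
isometrically. Put $E_a=\tilde E_a/g$. On $\mathbb R$ we have $\overline{E_a}=\tilde E_a^*/g$. By Theorem 2.1 (2), $E_a$ is bounded on $\mathbb R$ and has spectrum in $[-a,a]$. Hence it is entire, and $E_a^\sharp=\tilde E_a^*/g$.

Theorem 2.1 now gives (5.1), the system (2.3), and the first formula in (2.6). The last two extend to all complex arguments by analytic continuation. Formula (2.5) follows from (2.6) and (5.1). The potential is unique because $E_a^\sharp\not\equiv0$.

Differentiation using (2.3) gives $\partial_aJ_a(\eta,z)=\varphi(a,\eta)^*\varphi(a,z)$. Also $J_a\to0$ as $a\to0$, since $|\hat f(z)|^2\le2ae^{2a|\Im z|}\|f\|_2^2$ on $D_a$. This proves the second formula in (2.6). The bound (2.7) follows from Proposition 4.1 (1) and Lemma 5.1 (1).

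**Stability.** If two weights differ by an $L^2$ function, then so do, in turn, their logarithms, the functions $\psi$, the functions $u$, and the kernels $h$. Apply Proposition 4.1 (3). ∎

### 5.3. Proof of Theorem 2.2

Stirling's formula gives
$$2\Re\frac{G_L'}{G_L}(\tfrac12-ix)=d\log|e-ix|+c_L+v(x),\qquad v,v'\ll(1+|x|)^{-1},\tag{5.2}$$
with a real constant $c_L$. Since $v,v'\in L^2$, we have $v\in\mathsf FL^1$. Thus $\sigma_b$ has the form of a logarithmic weight, except that it need not be positive.

We have $a_*>0$, because $\sigma_1\to\infty$ at infinity and $|\hat f|^2\le2b\|f\|_2^2$ on $D_b$. We use two standard properties of $D_b$. Its bounded subsets are relatively compact in $L^2$. Also, $C_c^\infty(-b,b)$ is dense in it, by dilation and mollification.

**Lemma 5.3.** *If $b<a_*$, then $\mathcal Q(f)>0$ for every nonzero $f\in D_b$.*

*Proof.* Choose $b<b'<a_*$. The form is nonnegative on $D_{b'}$, so its null vectors form a linear space. On that space $\int|\hat f|^2\ell\ll\|f\|_2^2$, so the space has finite dimension by compactness. If it contained a nonzero $f\in D_b$, it would contain all small translates of $f$. These are linearly independent, a contradiction. ∎

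**Lemma 5.4.** *If $b<a_*$, there is a real Schwartz function $p$, with spectrum outside $[-2b,2b]$, such that $w=\sigma_b+p$ is positive on $\mathbb R$.*

*Proof.* Let $\mathcal P$ be the real vector space of real Schwartz functions with spectrum outside $[-2b,2b]$. The functions in $(\sigma_b+\mathcal P)/\ell$ are continuous on the one-point compactification of $\mathbb R$, with value $d$ at infinity.

Suppose that none of them is strictly positive. By the Hahn–Banach theorem, there is a nonzero finite positive measure $\mu$ on the compactification such that
$$\int\frac p\ell\,d\mu=0\quad(p\in\mathcal P),\qquad\int\frac{\sigma_b}\ell\,d\mu\le0 .$$
The finite measure $\ell^{-1}\mu|_{\mathbb R}$ has spectrum in $[-2b,2b]$. So it has a nonnegative integrable density that is entire of exponential type at most $2b$.

By the Fejér–Riesz–Akhiezer factorization [2, §7.5], such a density equals $|\hat f|^2$ for some $f\in L^2(-b,b)$. Here $f\in D_b$, because $\mu$ is finite. We obtain
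$$2\pi\mathcal Q(f)+d\,\mu(\{\infty\})\le0 .$$
Lemma 5.3 forces $\mu=0$, a contradiction. ∎

The function $w$ of Lemma 5.4 is a logarithmic weight. It satisfies $\mathcal B_a=\mathcal B_a(w)$ isometrically for $a\le b$, since $|\hat f|^2$ has spectrum in $[-2b,2b]$ for $f\in D_b$. Apply Proposition 5.2. By (2.5), the functions $E_a$, and hence $q$, depend only on the kernels $J_a$. So the constructions for different $b$ and $w$ agree. ∎

### 5.4. Proof of Theorem 2.3

The first assertion is Weil's criterion, whose proof we recall. GRH clearly gives $a_*=\infty$. Conversely, suppose that $\mathcal Q\ge0$. For $f\in C_c^\infty$, the Cauchy–Schwarz inequality shows that
$$\sum_\tau m_\tau\hat f(\tau)\overline{\hat f(\bar\tau)}e^{i\tau t}$$
is bounded in $t$. Its one-sided Fourier transform $i\sum_\tau m_\tau\hat f(\tau)\overline{\hat f(\bar\tau)}/(z+\tau)$ therefore has no poles in $\mathbb C_+$. As $f$ is arbitrary and $\mathcal Z$ is symmetric under conjugation, $\mathcal Z\subset\mathbb R$.

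**Proof of (1).** Let $a_*<\infty$. Choose $f_n\in D_{a_*+1/n}$ with $\|f_n\|_2=1$ and $\mathcal Q(f_n)<0$. Compactness and Fatou's lemma give a nonzero $f\in D_{a_*}$ with $\mathcal Q(f)\le0$.

Suppose that $q$ is integrable near $a_*$. For each real $x$, the system (2.3) shows that $E_a(x)$ stays bounded as $a\to a_*$. By (2.6), so does $J_a(x,x)$. Hence
$$|\hat\phi(x)|^2\le C_x\mathcal Q(\phi)\qquad(\phi\in C_c^\infty(-a_*,a_*)),$$
and by density this holds on $D_{a_*}$. Taking $\phi=f$ gives $\hat f\equiv0$, a contradiction.

**Proof of (2).** Put $\mu_L=\sum m_\tau\delta_\tau$. Each $\mathcal B_a$ embeds isometrically in $L^2(\mu_L)$. Their union is dense, because a tempered measure is determined by its Fourier transform.

By (2.6), the correspondence
$$\mathbf 1_{(0,a)}\overline{\varphi(\cdot,\eta)}\longmapsto J_a(\eta,\cdot)$$
preserves inner products, also between different values of $a$. The functions on the left span a dense subspace of $L^2((0,\infty);\mathbb C^2)$. Indeed, an orthogonal vector $\psi$ satisfies $\psi_1(a)E_a+\psi_2(a)E_a^\sharp\equiv0$ for almost every $a$, and $E_a,E_a^\sharp$ are linearly independent by (5.1).

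The correspondence thus extends to a unitary map onto $L^2(\mu_L)$. Testing against the same functions shows that the inverse image of $\mathbf 1_{\{\tau\}}$ is $m_\tau\overline{\varphi(\cdot,\tau)}$. Hence the functions $\sqrt{m_\tau}\,\varphi(\cdot,\tau)$ form an orthonormal basis. By (2.3), they solve $\mathcal D\varphi=\tau\varphi$.

A Dirac expression is in the limit point case at infinity. In the real variables $(A,B)$, the function $\varphi(\cdot,0)$ is a nonzero real solution, square integrable near $0$. By Weyl's theory [15], the stated boundary condition defines a self-adjoint operator; the condition is automatic if $0$ is in the limit point case. Each $\varphi(\cdot,\tau)$ satisfies it, since its boundary form is $-i\tau J_a(0,\tau)$, which tends to $0$. ∎

## 6. Proof of results in Section 2.3

### 6.1. Comparison weights

Fix $a_r<b<a_*$. From now on, sums over $n$ and the steps of words are restricted to $n\le e^{2b}$. This does not affect the paths to $r$. Put
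$$S(x)=c_L+d\log|R-ix|,$$
with $R$ so large that $S(0)\ge1+4\sum|c_n|$. Define the logarithmic weights
$$w^\flat=S-2\Re\sum c_ne^{ix\log n},\qquad w^+=S-2\sum|c_n|\cos(x\log n).$$
We attach the superscripts $\flat$ and $+$ to their kernels and potentials.

By (2.4) and (5.2), the weight of Lemma 5.4 differs from $w^\flat$ by an $L^2$ function. Proposition 5.2 gives
$$q-q^\flat\in L^2_{\rm loc}(0,b).\tag{6.1}$$
This difference contributes $O(\epsilon^{1/2})$ to the integral in (2.8). So it suffices to prove (2.8) for $q^\flat$.

We use the random walk expansion of the Green operator. We have
$$\frac1{2\pi}\int|\hat f|^2S\,dx=S(0)\|f\|_2^2+\frac d4\iint|f(x)-f(x')|^2\frac{e^{-R|x-x'|}}{|x-x'|}\,dx\,dx',$$
so this is a Dirichlet form [7]. For an interval $I$, let $\mathsf G_I$ be the inverse of the operator associated with its restriction to functions supported in $I$. We let $\mathsf G_I$ act on the restriction of a function to $I$ and extend the result by zero. The weak maximum principle gives
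$$0\le\mathsf G_If\le\mathsf G_{I'}f\le\varrho*f\qquad(f\ge0,\ I\subset I'),\tag{6.2}$$
where $\hat\varrho=1/S$. The function $\varrho\ge0$ is integrable by Lemma 5.1 (2). It is bounded away from the origin because $(1/S)''\in L^1$.

Let $I=(-a,a)$. If $\mathsf A_a$ is the operator in $L^2(I)$ associated with a weight, then $J_a(\eta,\cdot)$ is the Fourier transform of $\mathsf A_a^{-1}e^{-i\bar\eta x}$. By the choice of $R$, the Neumann series converges and gives
$$J_a^\flat(iy,-iy)=\sum_{\mathbf r}c(\mathbf r)N_{\mathbf r}(a,y).\tag{6.3}$$
The sum is over all words. For a word of length $l$,
$$N_{\mathbf r}(a,y)=\big\langle\mathsf G_I\mathsf T_l\mathsf G_I\cdots\mathsf T_1\mathsf G_Ie^{-yx},\,e^{yx}\big\rangle_{L^2(I)},$$
where $\mathsf T_j$ is translation to the right by $\log(r_j/r_{j-1})$. The same formula holds for $J_a^+$ with the weights $|c(\mathbf r)|$.

By (6.2), each $N_{\mathbf r}$ is nonnegative and nondecreasing in $a$. Therefore
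$$|\partial_aJ_a^\flat(iy,-iy)|\le\partial_aJ_a^+(iy,-iy).\tag{6.4}$$

### 6.2. Asymptotics of the kernel

Put $\lambda=d\log y$ and $s_+=\max(s,0)$.

**Lemma 6.1.** *Under the hypothesis of Theorem 2.4, for each fixed $s\in\mathbb R$ and $a=a_r+s/y$,*
$$\lim_{y\to\infty}y\,r^{-y}\lambda^{k+1}J_a^\flat(iy,-iy)=2C_k(r)s_+ .$$
*The same holds for $J_a^+$, with $C_k^+(r)=\sum|c(\mathbf r)|$ in place of $C_k(r)$.*

*Proof.* Put
$$f_1=\sqrt{2y}\,e^{-y(x+a)}\mathbf 1_{x>-a},\qquad f_2=\sqrt{2y}\,e^{-y(a-x)}\mathbf 1_{x<a}.$$
Then $n_{\mathbf r}:=2ye^{-2ay}N_{\mathbf r}$ is obtained by replacing $e^{-yx}$ and $e^{yx}$ in the definition of $N_{\mathbf r}$ by $f_1$ and $f_2$. We have
$$\frac{|\hat f_1\hat f_2|}{2\pi}\,dx=dP_y:=\frac{y\,dx}{\pi(x^2+y^2)},\qquad\langle f_1(\cdot-\log r),f_2\rangle=4s_+e^{-2s}.$$
Also $\lambda/S\to1$ in $L^p(P_y)$ for every finite $p$. To see this, separate the range $|x|\le\sqrt y$, where $S\ge1$ and the measure is $O(y^{-1/2})$.

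*Words longer than $k$.* By (6.2) and Plancherel's identity, a word of length $l$ satisfies $n_{\mathbf r}\le\int S^{-l-1}dP_y$. The words of length $l$ have total absolute weight $(2\sum|c_n|)^l\le(S(0)/2)^l$. So all words with $l>k$ together contribute
$$O\Big(\int S^{-k-2}dP_y\Big)=O(\lambda^{-k-2}).$$

*Words of length at most $k$ that are not paths to $r$.* There are finitely many. Bound each $\mathsf G_If$ by $\mathbf 1_I\,(\varrho*(\mathbf 1_If))$. Split $\varrho$ at $|x|=\delta$, and split $f_1,f_2$ at distance $\delta$ from the endpoints of $I$.

For small fixed $\delta$ and large $y$, the term made of all the near parts vanishes, because the word either leaves $[1,r]$ or does not end at $r$. The far parts of $f_1$ and $f_2$ are exponentially small. A term containing the bounded far part of $\varrho$ is $O(\|f_1\|_1\|f_2\|_1)$. Hence $n_{\mathbf r}=O(1/y)$.

*Paths to $r$ of length $k$.* By (6.2) and Plancherel's identity,
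$$n_{\mathbf r}\le\big\langle\varrho^{*(k+1)}*f_1(\cdot-\log r),f_2\big\rangle=\lambda^{-k-1}\big(4s_+e^{-2s}+o(1)\big).$$
For $s\le0$ this gives the asymptotics, since $n_{\mathbf r}\ge0$.

For $s>0$, let $I_0=(-a,-a+2s/y)$. All the intervals $I_0+\log r_j$ lie in $I$. So (6.2) gives
$$n_{\mathbf r}\ge\big\langle(\mathsf G_{I_0}^{k+1}f_1)(\cdot-\log r),f_2\big\rangle .$$
After rescaling $I_0$ to $(0,2s)$, the operator $\mathsf G_{I_0}$ becomes $(\lambda+\mathsf B_y)^{-1}$, where $\mathsf B_y$ has the symbol $c_L+d\log|R/y-ix|$.

The operators $\mathsf B_y$ are uniformly bounded below, because $\log|x|$ is locally integrable and the interval is bounded. Moreover, $\|\mathsf B_y\phi\|_2=O(1)$ for each $\phi\in C_c^\infty(0,2s)$. Hence $\lambda(\lambda+\mathsf B_y)^{-1}$ is uniformly bounded and tends strongly to the identity. This gives the matching lower bound.

Summing in (6.3) and using $e^{2ay}=r^ye^{2s}$ proves the lemma. ∎

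### 6.3. Proof of Theorem 2.4

For either comparison weight, put
$$\vartheta(a)=\overline{\big(E_a^\sharp(iy)/E_a(iy)\big)},\qquad Z(a)=\tfrac12\lambda e^{-2ay}\,\partial_aJ_a(iy,-iy).$$
By (2.6), $\partial_aJ_a(iy,-iy)=2\overline{E_a(iy)E_a^\sharp(iy)}$. So (5.1) gives, locally uniformly in $a$,
$$\vartheta=(1+o(1))Z,\qquad\vartheta\to0.\tag{6.5}$$
By (6.4), $|Z^\flat|\le Z^+$. The system (2.3) yields the Riccati equation
$$q-\bar q\,\vartheta^2=\partial_a\vartheta+2y\vartheta.\tag{6.6}$$

Integrating (6.6) over a fixed compact interval gives $\int q=\lim_{y\to\infty}2y\int\vartheta$. In view of (6.5) and $|Z^\flat|\le Z^+$, we obtain $|\int q^\flat|\le\int q^+$ on every such interval. Hence
$$|q^\flat|\le q^+\quad\text{almost everywhere}.\tag{6.7}$$
If $\Lambda_L\ge0$, then $q^\flat=q^+\geq0$. Together with (6.1), this proves the last assertion of the theorem.

Now put $a=a_r+s/y$. We have
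$$\frac{\partial}{\partial s}\Big(y\,r^{-y}\lambda^{k+1}J_a(iy,-iy)\Big)=2e^{2s}\lambda^kZ .$$
By Lemma 6.1, the positive measures $\lambda^kZ^+ds$ are locally bounded. They dominate $\lambda^k|Z^\flat|\,ds$. The same lemma and (6.5) then show that
$$\lambda^k\vartheta^\flat\,ds\longrightarrow C_k(r)e^{-2s}\mathbf 1_{s>0}\,ds$$
against continuous functions of compact support. The analogous statement holds for $\vartheta^+$.

For $\phi\in C_c^1(\mathbb R)$, equation (6.6) gives
$$\lambda^k\int\phi(y(a-a_r))\big(q-\bar q\vartheta^2\big)\,da=\int(2\phi-\phi')\,\lambda^k\vartheta\,ds.\tag{6.8}$$
The right side tends to $C_k(r)\phi(0)$ for $w^\flat$, and to $C_k^+(r)\phi(0)$ for $w^+$.

Since $q^+\ge0$ and $\vartheta^+\to0$, the measures $\lambda^kq^+da$, written in the variable $s$, converge to $C_k^+(r)\delta_0$. By (6.7), the nonlinear term in (6.8) is then negligible for $q^\flat$ as well. Also by (6.7), the mass of $\lambda^k|q^\flat|\,da$ near $s=\pm1$ tends to zero. We may therefore replace $\phi$ by the indicator function of $(-1,1)$. With $\epsilon=1/y$, this is (2.8). ∎

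### 6.4. Proof of Corollary 2.5

For $\zeta$ the function $\sigma_b$ is even, so we may symmetrize the weight in Lemma 5.4. Then $h$, $\alpha_a$, $\beta_a$, $q$ and $E_a(0)$ are real. By (2.6) and (2.3),
$$\gamma(a)=2E_a(0)^2,\qquad\partial_aE_a(0)=q(a)E_a(0).$$
If $E_a(0)$ vanished at one point, it would vanish identically, contrary to $J_a(0,0)>0$. Hence $\gamma>0$ and $(\log\gamma)'=2q$. The formula at $\frac12\log n$ follows from (2.8) with $k=1$.

We claim that there is a path to every $r\geq6$ of the form $2^j3^l$ with $j,l\in\mathbb Z$. Consider the map of $[1,6)$ given by $x\mapsto2x$ for $x<3$ and $x\mapsto x/3$ for $x\geq3$. In logarithmic coordinates it is rotation by $\log2$ modulo $\log6$. Thus the two-sided orbit of $1$ is the whole set $2^{\mathbb Z}3^{\mathbb Z}\cap[1,6)$. Repeated division by $2$ brings $r$ into this set without leaving $[1,r]$, which proves the claim.

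These numbers $r$ are dense in $[6,\infty)$, and all paths have positive weight. For each such $r<e^{2a_*}$, let $k$ be the length of a shortest path. Theorem 2.4 gives
$$\log\frac{\gamma(a_r+\epsilon)}{\gamma(a_r-\epsilon)}=2\int_{a_r-\epsilon}^{a_r+\epsilon}q\,da\sim\frac{2C_k(r)}{\log^k(1/\epsilon)},\qquad C_k(r)>0.$$
Hölder continuity of $\gamma$ near $a_r$, or $q\in L^p$ there with $p>1$, would make this quantity $O(\epsilon^\delta)$ for some $\delta>0$. Both are therefore impossible. ∎
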